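\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\hr}{\par\noindent\rule[0.5ex]{\linewidth}{1pt}\par}
\newenvironment{method}[1]{\medskip\hr\noindent\textbf{#1.}\hr\noindent\ignorespaces}{\hr\medskip}

\title{An adaptive accelerated inexact proximal point method for nonconvex
optimization in non-Euclidean norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

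\begin{document}
\maketitle

\begin{abstract}
This paper studies the first-order complexity of finding an $\eps$-stationary
point of a nonconvex function whose gradient and Hessian are Lipschitz in a
general norm. In the Euclidean norm this complexity is $\Theta(\eps^{-7/4})$.
In the $\ell_\infty$ and spectral norms, where smooth convex minimization
cannot be accelerated, the best dimension-free bound we know of is the
${\cal O}(\eps^{-2})$ bound of steepest descent. We give a deterministic method
that needs ${\cal O}(\eps^{-7/4})$ oracle calls in every $\ell_p$ norm with
$2\le p\le\infty$, with a constant independent of $p$ and of the dimension. The
same rate holds in any norm up to a factor equal to the UMD constant of its
dual. This factor is dimension-free for the Schatten-$p$ norms with
$1<p<\infty$ and logarithmic for the spectral norm. The method poses large
proximal subproblems that may be nonconvex, applies an accelerated algorithm to
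them tentatively, tests afterwards the one consequence of convexity that the
analysis uses, and shrinks the subproblem only if no descent is obtained. A
reduction to the Euclidean case shows that the exponent $7/4$ is optimal for
deterministic methods in all these norms.
\end{abstract}

\section{Introduction}

This paper develops an accelerated first-order method for the nonconvex problem
\begin{equation}\label{eq:prob}
f_*:=\inf\{f(x):x\in\X\},
\end{equation}
where $\X$ is a finite-dimensional space whose norm $\|\cdot\|$ need not be
Euclidean. The gradient and the Hessian of $f$ are Lipschitz in this norm, with
constants $L$ and $H$. The goal is an \emph{$\eps$-stationary point}, that is,
a point $x$ with $\|\nabla f(x)\|_*\le\eps$, where $\|\cdot\|_*$ is the dual
norm. The main examples are the $\ell_\infty$ norm and the spectral norm, which
are the geometries of sign-based and orthogonalized gradient methods \cite{BN}.

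Let $\Delta$ denote the initial gap in function value. In the Euclidean norm,
${\cal O}(\Delta L^{1/2}H^{1/4}\eps^{-7/4})$ gradients suffice \cite{LL}, and
the exponent is optimal \cite{Zhou}. In a general norm, steepest descent needs
${\cal O}(L\Delta\eps^{-2})$ gradients. One can also run a Euclidean method and
convert norms, but this costs a factor $n^{7/8}$ for the $\ell_\infty$ norm on
$\R^n$ and for the spectral norm on $\R^{n\times n}$. There is a reason to
doubt that one can do better. The Euclidean rate comes from accelerating nearly
convex subproblems. But the best rate for smooth convex minimization over a
high-dimensional $\ell_p$ ball with $p\ge2$ is essentially $T^{-1-2/p}$ after
$T$ gradients \cite{GN}, so acceleration disappears at $p=\infty$.

The main goal of this paper is to show that the exponent $7/4$ nevertheless
survives. We prove the bound
\begin{equation}\label{eq:introbd}
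{\cal O}\big(\beta\,\Delta L^{1/2}H^{1/4}\eps^{-7/4}\big),
\end{equation}
up to terms of order $\beta\eps^{-1}$, where $\beta$ depends only on the norm:
\begin{center}
\begin{tabular}{ll}
\hline
norm & $\beta$\\
\hline
$\ell_p$ with $2\le p\le\infty$ & $29$\\
$\ell_p$ or Schatten-$p$ with $1<p<\infty$ & ${\cal O}(\max\{p,\,p/(p-1)\})$\\
spectral or nuclear on $\R^{n\times n}$, or $\ell_1$ on $\R^n$ & ${\cal O}(1+\log n)$\\
any norm & UMD constant of the dual norm\\
\hline
\end{tabular}
\end{center}
We know of no earlier dimension-free bound of order $\eps^{-7/4}$ for any
$p>2$, and of none below $\eps^{-2}$ for $p=\infty$. We also show that no norm
of large enough dimension admits a deterministic method with a smaller exponent.

Our starting point is the relaxed accelerated inexact proximal point (R-AIPP)
method of Kong, Melo and Monteiro \cite{KMM}. That method picks its prox
parameter so large that the subproblems may be nonconvex, and runs an
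accelerated algorithm on them anyway. It checks the few inequalities that
convexity would have supplied, accepts any point that satisfies a descent
inequality, and halves the parameter otherwise.

This idea is useful here because it lets the inner algorithm rely on a property
much stronger than smooth convexity, provided the property can be checked. The
one we use is the cocoercivity inequality $\|e\|_*^2\le L\ip{e}{v}$, where $v$
is a step and $e$ is the resulting change in the gradient. We require it, on
average, for all \emph{signed sums} of the steps taken. Convex quadratics have
this property in every norm, whereas general smooth convex functions do not. We
show that it yields acceleration, and that its violation yields a direction of
negative curvature along which $f$ decreases.

\medskip
\noindent{\it Related works.}
We begin with the Euclidean case. The rate $\eps^{-7/4}$ was obtained up to
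logarithms in \cite{AABHM,CDHS18,CDHS17}, and without them in \cite{LL}.
H\"older continuous Hessians are treated in \cite{MT}, and
Theorem~\ref{thm:main} extends the exponent found there to other norms.
Matching lower bounds appear in \cite{Zhou} for deterministic methods and in
\cite{Zhang} for randomized ones. We borrow three devices from this literature
and from online learning. Turning a failed convexity test into a negative
curvature step is due to \cite{CDHS17}. Letting an online learner choose
bounded increments, and then averaging the iterates, is the conversion of
\cite{CMO}; see also \cite{PJM}. Cancelling the regret of an optimistic learner
against curvature terms is the mechanism of \cite{JRGS}.

We turn to other norms. Steepest descent in a general norm is analyzed, for
example, in \cite{KLOS}. Lipschitz Hessians in a general norm are used in
\cite{Kov} to improve the stochastic part of the complexity, but the
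deterministic part remains $\eps^{-2}$. Adaptive methods accelerate convex
problems when one diagonal or structured matrix dominates all the Hessians of
$f$ \cite{ENV,Xie}; we make no such assumption. Among the online learners in
Section~\ref{sec:rules}, the first is a relative of AdaGrad \cite{DHS}. The
second is optimistic mirror descent \cite{RS} with a left and a right
preconditioner, as in \cite{GKS}, which grow with the movement of the iterates,
as in the diagonal scheme of \cite{ENV}. The third rests on the link between
adaptive regret and the UMD property found in \cite{FRS}.

\medskip
\noindent{\it Organization of the paper.}
Subsection~\ref{sec:not} fixes notation. Section~\ref{sec:gd} lists the
assumptions and describes a descent framework. Section~\ref{sec:rag} gives the
inner accelerated algorithm, and Section~\ref{sec:main} gives the complete
method and its complexity. Section~\ref{sec:rules} constructs the direction
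rules that determine $\beta$. Section~\ref{sec:lower} proves the lower bound,
and Section~\ref{sec:concl} discusses what remains open. Three technical lemmas
are proved in the appendix.

\subsection{Basic definitions and notation}\label{sec:not}

The space $\X$ carries an inner product $\ip{\cdot}{\cdot}$, which defines
gradients and is unrelated to the norm. We write $B:=\{w:\|w\|\le1\}$ and
$\|g\|_*:=\max_{w\in B}\ip{g}{w}$. The Schatten-$p$ norm of a matrix is the
$\ell_p$ norm of its singular values. An oracle call at $x$ returns $f(x)$ and
$\nabla f(x)$. Logarithms are natural, and the constants hidden in
${\cal O}(\cdot)$ are absolute unless stated otherwise. Throughout,
$\xi_1,\xi_2,\ldots$ are independent uniform signs, and
\begin{equation}\label{eq:Gamma}
\Gamma(e_1,\ldots,e_N):=\E_\xi\Big\|\sum_{k=1}^N\xi_ke_k\Big\|_*^2
\qquad\forall e_1,\ldots,e_N\in\X .
\end{equation}

\section{A general descent framework}\label{sec:gd}

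This section states the assumptions on \eqref{eq:prob} and isolates the descent
condition that the outer iterations must meet. We assume:
\begin{itemize}
\item[(A1)] $f$ is twice continuously differentiable, and there is a known
$L>0$ such that $\|\nabla^2f(x)u\|_*\le L\|u\|$ for all $x,u\in\X$;
\item[(A2)] there are $H\ge0$ and $\nu\in[0,1]$, not necessarily known, such that
\[
\|[\nabla^2f(x)-\nabla^2f(y)]u\|_*\le H\|x-y\|^\nu\|u\|\qquad\forall x,y,u\in\X;
\]
\item[(A3)] $f_*>-\infty$.
\end{itemize}
The case $\nu=1$ is that of a Lipschitz Hessian. Note that (A1) implies (A2)
with $(H,\nu)=(2L,0)$.

For a center $x_0$ and a radius $r>0$, consider the proximal subproblem
\begin{equation}\label{eq:prox}
\min\{f(x)+\eps\|x-x_0\|:\ \|x-x_0\|\le r\},
\end{equation}
in which $r/\eps$ plays the role of the prox parameter. A global solution in
the interior of the ball is $\eps$-stationary. A global solution $x$ on the
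boundary satisfies $f(x)\le f(x_0)-\eps r$. Since \eqref{eq:prox} may be
nonconvex, we do not try to solve it. The general descent (GD) framework keeps
only this alternative, with a weaker constant.

\begin{method}{GD framework}
{\bf Input:} a tolerance $\eps>0$ and a point $z_0\in\X$;
\begin{itemize}
\item[(0)] set $k=1$;
\item[(1)] either find an $\eps$-stationary point and stop, or find $r_k>0$ and
$z_k\in\X$ such that
\begin{equation}\label{eq:descent}
f(z_k)\le f(z_{k-1})-\frac{\eps r_k}{32};
\end{equation}
\item[(2)] increase $k$ by one and go to step 1.
\end{itemize}
\end{method}

Step 1 will be implemented at a cost proportional to $\sqrt{r_k}$. The next
result therefore explains why large radii are desirable.

\begin{proposition}\label{prop:gd}
Let $\Delta:=f(z_0)-f_*$. If \eqref{eq:descent} holds and
$r_k\ge\underline r>0$ for $k=1,\ldots,K$, then
\[
\sum_{k=1}^K\sqrt{r_k}\le\frac{32\Delta}{\eps\sqrt{\underline r}} .
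\]
\end{proposition}
\begin{proof}
Summing \eqref{eq:descent} gives $\sum_kr_k\le32\Delta/\eps$, and
$\sqrt{r_k}\le r_k/\sqrt{\underline r}$.
\end{proof}

Assumption (A2) enters the analysis only through the following estimates, which
are proved in Appendix~\ref{app:taylor}.

\begin{lemma}\label{lem:taylor}
Let $A:=\nabla^2f(x_0)$ and $\omega:=Hr^\nu$. If $x$ and $x+v$ are within
distance $r$ of $x_0$, and $\|u\|\le r$, then:
\begin{itemize}
\item[(a)] $\|\nabla f(x+v)-\nabla f(x)-Av\|_*\le\omega\|v\|$;
\item[(b)] $f(x+v)-f(x)\le\frac12\ip{\nabla f(x)+\nabla f(x+v)}{v}+\frac14\omega\|v\|^2$;
\item[(c)] $\min\{f(x_0+u),f(x_0-u)\}\le f(x_0)+\frac12\ip{Au}{u}+\frac12\omega r^2$.
\end{itemize}
\end{lemma}

\section{A relaxed accelerated gradient algorithm}\label{sec:rag}

This section describes the relaxed accelerated gradient (R-AG) algorithm, which
attempts step~1 of the GD framework for a given radius. The algorithm takes $N$
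steps of length at most $r/N$. Their directions come from a rule of the
following kind, which depends on the norm but not on $f$.

\begin{definition}\label{def:rule}
A \emph{direction rule with constant $\beta\ge1$} is a deterministic procedure
that maps a scalar $\alpha>0$ and vectors $g_0,\ldots,g_{k-1}\in\X$ to a point
$w_k\in B$, in such a way that
\begin{equation}\label{eq:rule}
\sum_{k=1}^N\ip{g_k}{w_k}+\Big\|\sum_{k=1}^Ng_k\Big\|_*
\le\beta^2\alpha+\frac{\Gamma(e_1,\ldots,e_N)}{\alpha},
\qquad e_k:=g_k-g_{k-1},
\end{equation}
for every $\alpha>0$, every $N\ge1$ and every sequence $g_0,\ldots,g_N$.
\end{definition}

The left side of \eqref{eq:rule} is the regret of the points $w_k$ against the
best fixed point of $B$. Rules are constructed in Section~\ref{sec:rules};
until then we assume that one is given.

\begin{method}{R-AG algorithm}
{\bf Input:} scalars $\eps,L,r>0$, a point $x_0\in\X$, and a direction rule
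with constant $\beta$;

\noindent{\bf Output:} an $\eps$-stationary point, a point with the status
{\bf descent}, or the status {\bf failure};
\begin{itemize}
\item[(0)] set $N:=\lceil4\beta\sqrt{Lr/\eps}\,\rceil$, $s:=r/N$,
$\alpha:=2Ls$ and $g_0:=\nabla f(x_0)$;
\item[(1)] for $k=1,\ldots,N$, obtain $w_k$ from the rule with input
$(\alpha,g_0,\ldots,g_{k-1})$, and set
\[
v_k:=sw_k,\qquad x_k:=x_{k-1}+v_k,\qquad g_k:=\nabla f(x_k),\qquad e_k:=g_k-g_{k-1};
\]
\item[(2)] for $\xi\in\{-1,1\}^N$ define
\begin{equation}\label{eq:chi}
v(\xi):=\sum_{k=1}^N\xi_kv_k,\qquad e(\xi):=\sum_{k=1}^N\xi_ke_k,\qquad
\chi(\xi):=\frac{\|e(\xi)\|_*^2}{L}-\ip{e(\xi)}{v(\xi)},
\end{equation}
and choose $\hat\xi$ with $\chi(\hat\xi)\ge\E_\xi\chi(\xi)-\eps r/4$, for
instance a maximizer of $\chi$; if
\begin{equation}\label{eq:test}
\chi(\hat\xi)<\eps r/2,
\end{equation}
go to step 3; otherwise go to step 4;
\item[(3)] set $\bar x:=(x_1+\cdots+x_N)/N$; if $\|\nabla f(\bar x)\|_*\le\eps$,
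return $\bar x$; otherwise set $x:=x_N$ and go to step 5;
\item[(4)] choose $y\in B$ with $\ip{e(\hat\xi)}{y}=\|e(\hat\xi)\|_*$, set
\[
u:=\frac12\Big(v(\hat\xi)-\frac{\|e(\hat\xi)\|_*}{L}\,y\Big),
\]
and let $x$ be whichever of $x_0+u$ and $x_0-u$ has the smaller value of $f$;
\item[(5)] if $f(x)\le f(x_0)-\eps r/32$, return $x$ with {\bf descent};
otherwise return {\bf failure}.
\end{itemize}
\end{method}

Three remarks are in order. First, if $f$ is a convex quadratic with Hessian
$A$, then $e(\xi)=Av(\xi)$, and $\|Av\|_*^2\le L\ip{Av}{v}$ for all $v$ by the
Cauchy--Schwarz inequality for $A$. In that case $\chi\le0$, so
\eqref{eq:test} always holds. Second, step~2 makes no oracle calls. Third, the
search over $2^N$ sign patterns can be replaced by sampling. Indeed,
$-Lr^2\le\chi\le2Lr^2$. Markov's inequality, applied to $2Lr^2-\chi$, shows
that a uniform $\xi$ is an admissible $\hat\xi$ with probability at least
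$\eps/(12Lr+\eps)$. Hence the best of ${\cal O}(N^2\log(1/\delta))$ samples is
admissible with probability at least $1-\delta$.

The next lemma bounds the value of $f$ in each of the two branches.

\begin{lemma}\label{lem:branches}
Let $\omega:=Hr^\nu$, and define $\bar x$ and $u$ by the formulas in steps 3
and 4. Then:
\begin{itemize}
\item[(a)] $f(x_N)\le f(x_0)-r\|\nabla f(\bar x)\|_*+\frac18\eps r
+\frac12\E_\xi\chi(\xi)+\frac94\omega r^2$;
\item[(b)] $\min\{f(x_0+u),f(x_0-u)\}\le f(x_0)-\frac18\chi(\hat\xi)+\frac78\omega r^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\|v_k\|\le s$, the points $x_k$ and $\bar x$ are within distance $r$ of
$x_0$. Let $A:=\nabla^2f(x_0)$.

(a) Lemma~\ref{lem:taylor}(b) gives
\begin{equation}\label{eq:trap}
f(x_k)-f(x_{k-1})\le\ip{g_k}{v_k}-\tfrac12\ip{e_k}{v_k}+\tfrac14\omega s^2 .
\end{equation}
Put $\bar g:=(g_1+\cdots+g_N)/N$. Multiplying \eqref{eq:rule} by $s$ and using
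$\alpha=2Ls$, we get
\[
\sum_{k=1}^N\ip{g_k}{v_k}\le-r\|\bar g\|_*+2\beta^2Ls^2+\frac{\E_\xi\|e(\xi)\|_*^2}{2L}.
\]
The choice of $N$ gives $2\beta^2Ls^2\le\eps r/8$. Independence of the signs
gives $\sum_k\ip{e_k}{v_k}=\E_\xi\ip{e(\xi)}{v(\xi)}$. Summing \eqref{eq:trap}
and using $Ns^2\le r^2$, we obtain
\begin{equation}\label{eq:sum}
f(x_N)-f(x_0)\le-r\|\bar g\|_*+\tfrac18\eps r+\tfrac12\E_\xi\chi(\xi)+\tfrac14\omega r^2 .
\end{equation}
Now let $\rho(x):=\nabla f(x)-g_0-A(x-x_0)$. By Lemma~\ref{lem:taylor}(a),
$\|\rho(x)\|_*\le\omega r$ whenever $\|x-x_0\|\le r$. Since
$\nabla f(\bar x)-\bar g=\rho(\bar x)-\frac1N\sum_k\rho(x_k)$, we have
$\|\bar g\|_*\ge\|\nabla f(\bar x)\|_*-2\omega r$. Substituting this into
\eqref{eq:sum} proves (a).

(b) Write $v:=v(\hat\xi)$, $e:=e(\hat\xi)$ and $t:=\|e\|_*/L$. By (A1) and
Lemma~\ref{lem:taylor}(a), we have $\|e_k\|_*\le Ls$ and
$\|e_k-Av_k\|_*\le\omega s$. Hence
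\[
\|v\|\le r,\qquad t\le r,\qquad\|u\|\le r,\qquad\|e-Av\|_*\le\omega r .
\]
Since $2u=v-ty$, it follows that
\begin{align*}
4\ip{Au}{u}&=\ip{Av}{v}-2t\ip{Av}{y}+t^2\ip{Ay}{y}\\
&\le\ip{e}{v}+\omega r^2-2t\|e\|_*+2t\omega r+Lt^2
\ \le\ -\chi(\hat\xi)+3\omega r^2 .
\end{align*}
Statement (b) now follows from Lemma~\ref{lem:taylor}(c).
\end{proof}

\begin{proposition}\label{prop:rag}
The R-AG algorithm has the following properties:
\begin{itemize}
\item[(a)] it makes at most $4\beta\sqrt{Lr/\eps}+4$ oracle calls;
\item[(b)] if it does not return {\bf failure}, then it implements step 1 of
the GD framework with $z_{k-1}=x_0$ and $r_k=r$;
\item[(c)] if $Hr^{1+\nu}\le\eps/28$, then it does not return {\bf failure}.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The oracle is called at $x_0,\ldots,x_N$ and at no more than two other points.

(b) This is immediate from steps 3 and 5.

(c) The hypothesis says that $\omega r^2\le\eps r/28$. If \eqref{eq:test} is
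violated, then Lemma~\ref{lem:branches}(b) gives
\[
f(x)-f(x_0)\le-\frac{\eps r}{16}+\frac{\eps r}{32}=-\frac{\eps r}{32}.
\]
If \eqref{eq:test} holds, then $\E_\xi\chi(\xi)<3\eps r/4$ by the choice of
$\hat\xi$. Either $\bar x$ is returned, or $\|\nabla f(\bar x)\|_*>\eps$ and
Lemma~\ref{lem:branches}(a) gives
\[
f(x)-f(x_0)\le\Big(-1+\frac18+\frac38+\frac{9}{112}\Big)\eps r\le-\frac{\eps r}{32}.
\]
Thus the test in step 5 is passed whenever that step is reached.
\end{proof}

\section{A non-Euclidean accelerated inexact proximal point method}\label{sec:main}

This section combines the GD framework and the R-AG algorithm into the
non-Euclidean accelerated inexact proximal point (NE-AIPP) method. The radius
is managed in the same way as the prox parameter in \cite{KMM}: it starts
large and is halved after each failure.

\begin{method}{NE-AIPP method}
{\bf Input:} scalars $\eps,L>0$, a point $z_0\in\X$, a radius $r_0\ge\eps/L$,
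and a direction rule with constant $\beta$;

\noindent{\bf Output:} an $\eps$-stationary point;
\begin{itemize}
\item[(0)] set $r=r_0$ and $k=1$;
\item[(1)] call the R-AG algorithm with center $x_0=z_{k-1}$ and radius $r$;
\item[(2)] if it returns an $\eps$-stationary point, output that point and
stop; if it returns {\bf failure}, replace $r$ by $r/2$ and go to step 1;
\item[(3)] if it returns $x$ with {\bf descent}, set $(r_k,z_k)=(r,x)$,
increase $k$ by one, and go to step 1.
\end{itemize}
\end{method}

The method does not use $H$ or $\nu$. The results below therefore hold
simultaneously for all pairs $(H,\nu)$ that satisfy (A2).

\begin{lemma}\label{lem:radius}
Every radius $r$ used by the NE-AIPP method satisfies:
\begin{itemize}
\item[(a)] $r\ge\underline r$, where
$1/\underline r:=\max\{1/r_0,\ 2(28H/\eps)^{1/(1+\nu)}\}$;
\item[(b)] a call with radius $r$ makes at most $47\beta\sqrt{Lr/\eps}$ oracle calls.
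\end{itemize}
\end{lemma}
\begin{proof}
(a) If $r\ne r_0$, then a call with radius $2r$ has failed. By
Proposition~\ref{prop:rag}(c), this implies $H(2r)^{1+\nu}>\eps/28$.

(b) Part (a) with $(H,\nu)=(2L,0)$, together with $r_0\ge\eps/L$, gives
$Lr/\eps\ge1/112$. Thus $4\le43\sqrt{Lr/\eps}$, and the claim follows from
Proposition~\ref{prop:rag}(a) and $\beta\ge1$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $\Delta:=f(z_0)-f_*$. The NE-AIPP method outputs an
$\eps$-stationary point after at most
\begin{equation}\label{eq:main}
{\cal O}\left(\beta\sqrt L\left[
\frac{\Delta H^{1/(2+2\nu)}}{\eps^{(4+3\nu)/(2+2\nu)}}
+\frac{\Delta}{\eps^{3/2}\sqrt{r_0}}+\sqrt{\frac{r_0}{\eps}}\,\right]\right)
\end{equation}
oracle calls.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:radius}(b), it suffices to bound the sum of $\sqrt r$ over
all calls to the R-AG algorithm. The calls that return {\bf descent} satisfy
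\eqref{eq:descent}. By Proposition~\ref{prop:gd} and
Lemma~\ref{lem:radius}(a), they contribute at most
$32\Delta/(\eps\sqrt{\underline r})$. The calls that fail have radii
$r_0,r_0/2,r_0/4,\ldots$, so they contribute at most $4\sqrt{r_0}$. Since all
radii are at least $\underline r>0$, there are finitely many calls of both
kinds, and the method stops. Its last call contributes at most $\sqrt{r_0}$.
The number of oracle calls is thus at most
\[
47\beta\sqrt{\frac L\eps}\left(\frac{32\Delta}{\eps\sqrt{\underline r}}+5\sqrt{r_0}\right).
\]
Inserting the definition of $\underline r$ gives \eqref{eq:main}.
\end{proof}

We close with the choice of $r_0$. Let $\Delta_0\ge\eps^2/L$ be any guess of
$\Delta$, and take $r_0=\Delta_0/\eps$. For $\nu=1$, the bound \eqref{eq:main}
becomes
\begin{equation}\label{eq:nu1}
{\cal O}\left(\frac{\beta\Delta L^{1/2}H^{1/4}}{\eps^{7/4}}
+\frac{\beta\sqrt L}{\eps}\left[\frac{\Delta}{\sqrt{\Delta_0}}+\sqrt{\Delta_0}\right]\right).
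\end{equation}
This is the bound announced in \eqref{eq:introbd}. A poor guess affects only
the lower-order term.

\section{Direction rules}\label{sec:rules}

This section constructs direction rules and contains three subsections. The
first gives a closed-form rule for the $\ell_p$ norms with $p\ge2$. The second
gives an explicit rule for spectral norms. The third proves that every norm has
a rule whose constant is the UMD constant of its dual, and collects the
resulting complexity bounds. We write $G_k:=g_1+\cdots+g_k$, with $G_0:=0$.

\subsection{The $\ell_p$ norms with $2\le p\le\infty$}

Let $\X=\R^n$ with the $\ell_p$ norm, and let $q\in[1,2]$ be the conjugate
exponent. Put $a:=40\alpha$. For $G\in\R^n$ and $V\in\R^n_+$, define
\[
\Phi(G,V):=\Big(a^q+\sum_{i=1}^n(G_i^2+V_i)^{q/2}\Big)^{1/q}.
\]
Let $V_k$ be the vector with coordinates $V_{k,i}:=\sum_{j=1}^ke_{j,i}^2$. The
rule is
\begin{equation}\label{eq:lprule}
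w_{k,i}:=-\frac{F_i\,(F_i^2+V_{k-1,i})^{q/2-1}}{\Phi(F,V_{k-1})^{q-1}},
\qquad F:=G_{k-1}+g_{k-1},
\end{equation}
with $w_{k,i}:=0$ if $F_i=0$. For $p=\infty$ this is the smoothed sign
$-F_i/(F_i^2+V_{k-1,i})^{1/2}$ of the accumulated gradient. Its analysis uses a
scalar inequality, proved in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:scalar}
Let $q\in[1,2]$, $F,e\in\R$ and $V\ge0$, and put $S:=F^2+V$. Then
\[
\big[(F+e)^2+V+e^2\big]^{q/2}\le S^{q/2}+qFS^{q/2-1}e
+20\big[(V+e^2)^{q/2}-V^{q/2}\big],
\]
where the middle term on the right is zero if $F=0$.
\end{lemma}

\begin{proposition}\label{prop:lp}
For every $n$ and every $p\in[2,\infty]$, formula \eqref{eq:lprule} defines a
direction rule with constant $\beta=29$.
\end{proposition}
\begin{proof}
The function $\Phi(\cdot,V_{k-1})$ is convex and $1$-Lipschitz in the $\ell_q$
norm, and $-w_k$ is a subgradient of it at $F$. Hence $w_k\in B$ and
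\begin{equation}\label{eq:lp1}
\Phi(F,V_{k-1})+\ip{g_{k-1}}{w_k}\le\Phi(G_{k-1},V_{k-1}).
\end{equation}
Let $\sigma_k:=(\sum_iV_{k,i}^{q/2})^{1/q}$, and note that $G_k=F+e_k$. Sum
Lemma~\ref{lem:scalar} over the coordinates, and then use the concavity of
$t\mapsto t^{1/q}$ and the bound $\Phi\ge a$. This gives
\begin{equation}\label{eq:lp2}
\Phi(G_k,V_k)\le\Phi(F,V_{k-1})-\ip{e_k}{w_k}+20a^{1-q}(\sigma_k^q-\sigma_{k-1}^q).
\end{equation}
Add \eqref{eq:lp1} and \eqref{eq:lp2} and sum over $k$. Since $\Phi(0,0)=a$,
$\Phi(G_N,V_N)\ge\|G_N\|_q$, and $t^q\le1+t^2$ for $t\ge0$, we obtain
\[
\sum_{k=1}^N\ip{g_k}{w_k}+\|G_N\|_q\le a+20a\Big(\frac{\sigma_N}{a}\Big)^q
\le21a+\frac{20\sigma_N^2}{a}.
\]
Khintchine's inequality with the constant of \cite{Sz} states that
$V_{N,i}^{1/2}\le\sqrt2\,\E_\xi|\sum_k\xi_ke_{k,i}|$. By Jensen's inequality,
$\sigma_N^2\le2\Gamma(e_1,\ldots,e_N)$. The right side above is therefore at
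most $840\alpha+\Gamma(e_1,\ldots,e_N)/\alpha$, and $840<29^2$.
\end{proof}

\subsection{Spectral norms}

Let $\X$ be the space of $m\times n$ matrices with a fixed block-diagonal
pattern, possibly a single block, with the trace inner product and the spectral
norm. This covers the maximum of the spectral norms of several matrix
variables. Put $d:=m+n$.

The rule maintains a point $y_k\in B$ and positive definite matrices $P_k$ and
$Q_k$. It starts from $y_0:=0$, $P_1:=(\alpha/d)I_m$ and $Q_1:=(\alpha/d)I_n$.
With $|w|_k^2:=\tr(w^TP_kw)+\tr(wQ_kw^T)$, it sets
\begin{equation}\label{eq:sp1}
w_k:=\argmin_{w\in B}\Big\{\ip{g_{k-1}}{w}+\tfrac12|w-y_{k-1}|_k^2\Big\}.
\end{equation}
Once $g_k$ is known, it computes
\begin{gather}
y_k:=\argmin_{w\in B}\Big\{\ip{g_k}{w}+\tfrac12|w-y_{k-1}|_k^2\Big\},
\qquad\delta_k:=w_k-y_k,\label{eq:sp2}\\
P_{k+1}:=P_k+\tfrac18P_k^{1/2}\delta_k\delta_k^TP_k^{1/2},\qquad
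Q_{k+1}:=Q_k+\tfrac18Q_k^{1/2}\delta_k^T\delta_kQ_k^{1/2}.\label{eq:sp3}
\end{gather}
Each step thus solves two strongly convex quadratic programs over $B$. The key
point is that the updates \eqref{eq:sp3} grow quickly whenever the $\delta_k$
accumulate in some direction, even though the matrices do not commute. This is
the content of the next lemma, proved in Appendix~\ref{app:matrix}.

\begin{lemma}\label{lem:matrix}
Let $P_1=aI$ with $a>0$, and let $P_{k+1}=P_k+P_k^{1/2}D_kP_k^{1/2}$ with
$0\preceq D_k\preceq I/2$ for $k=1,\ldots,N$. If $P_{N+1}\preceq bI$, then
\[
\sum_{k=1}^ND_k\preceq\tfrac16\big[4+\log(b/a)\big]^2I .
\]
\end{lemma}

\begin{proposition}\label{prop:spec}
Formulas \eqref{eq:sp1}--\eqref{eq:sp3} define a direction rule with constant
$\beta=\sqrt2\,(4+\log d)^{3/2}$.
\end{proposition}
\begin{proof}
Fix $u\in B$ with $\ip{G_N}{u}=-\|G_N\|_*$. The optimality conditions for
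\eqref{eq:sp2} and \eqref{eq:sp1} give
\begin{align*}
\ip{g_k}{y_k-u}&\le\tfrac12\big(|u-y_{k-1}|_k^2-|u-y_k|_k^2-|y_k-y_{k-1}|_k^2\big),\\
\ip{g_{k-1}}{w_k-y_k}&\le\tfrac12\big(|y_k-y_{k-1}|_k^2-|\delta_k|_k^2\big).
\end{align*}
Adding these two inequalities yields
\begin{equation}\label{eq:sp4}
\ip{g_k}{w_k-u}\le\ip{e_k}{\delta_k}
+\tfrac12\big(|u-y_{k-1}|_k^2-|u-y_k|_k^2-|\delta_k|_k^2\big).
\end{equation}
Let $t_k:=\tr P_k+\tr Q_k$ and $\tau:=t_{N+1}/\alpha\ge1$. Then $t_1=\alpha$,
$|u-y_0|_1^2\le\alpha$ and $|\delta_k|_k^2=8(t_{k+1}-t_k)$. The increments in
\eqref{eq:sp3} are positive semidefinite and $\|u-y_k\|\le2$, so
\[
|u-y_k|_{k+1}^2-|u-y_k|_k^2\le4(t_{k+1}-t_k).
\]
Summing \eqref{eq:sp4} therefore gives
\begin{equation}\label{eq:sp5}
\sum_{k=1}^N\ip{g_k}{w_k}+\|G_N\|_*\le\sum_{k=1}^N\ip{e_k}{\delta_k}+\tfrac52\alpha-2\alpha\tau .
\end{equation}

It remains to bound the sum on the right. Put $\Lambda:=4+\log d$ and
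$Z:=\sum_k\xi_k\delta_k$. Since $\|\delta_k\|\le2$, Lemma~\ref{lem:matrix}
applies to both updates in \eqref{eq:sp3} with $b/a=d\tau$. It gives
\[
\sigma^2:=\max\Big\{\Big\|\sum_k\delta_k\delta_k^T\Big\|,\
\Big\|\sum_k\delta_k^T\delta_k\Big\|\Big\}\le\tfrac43(\Lambda+\log\tau)^2 .
\]
The tail bound for matrix Rademacher series \cite[Theorem 4.1.1]{Tropp} states
that $\Pr(\|Z\|\ge t)\le d\exp(-t^2/(2\sigma^2))$. Integrating it gives
$\E\|Z\|^2\le2(1+\log d)\sigma^2\le2\Lambda\sigma^2$. Hence, by Young's
inequality,
\[
\sum_{k=1}^N\ip{e_k}{\delta_k}=\E_\xi\Big\langle\sum_k\xi_ke_k,Z\Big\rangle
\le\frac{\Gamma(e_1,\ldots,e_N)}{\alpha}+\frac{2\alpha}{3}\Lambda(\Lambda+\log\tau)^2 .
\]
Since $\log\tau\le\frac32\tau^{1/4}$, we have
\[
\tfrac23\Lambda(\Lambda+\log\tau)^2\le\tfrac43\Lambda^3+3\Lambda\sqrt\tau
\le\tfrac43\Lambda^3+\tfrac98\Lambda^2+2\tau .
\]
The terms in $\tau$ cancel in \eqref{eq:sp5}, and
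$\frac52+\frac43\Lambda^3+\frac98\Lambda^2\le2\Lambda^3$ because $\Lambda\ge4$.
This proves \eqref{eq:rule}.
\end{proof}

\subsection{General norms}

Let $\Upsilon\ge1$ be the least constant such that
\begin{equation}\label{eq:umd}
\E\Big\|\sum_j\theta_jD_j\Big\|_*^2\le\Upsilon^2\,\E\Big\|\sum_jD_j\Big\|_*^2
\end{equation}
for every finite martingale difference sequence $(D_j)$ in $\X$ and every
predictable sequence $(\theta_j)$ in $[-1,1]$. This is the UMD constant of the
dual norm, for the exponent $2$ \cite[Section 4.2]{HNVW}. It is finite because
$\X$ is finite-dimensional.

\begin{proposition}\label{prop:umd}
Every norm has a direction rule with constant $\beta=\Upsilon$.
\end{proposition}
\begin{proof}
Let $X_1,\ldots,X_l$ be random vectors with finitely many values, independent
of the signs $\xi_j$. Put $\bar X_j:=\E[X_j\mid X_1,\ldots,X_{j-1}]$. Reveal
$\xi_1,X_1,\xi_2,X_2,\ldots$ in this order. Then
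\[
\xi_1\bar X_1,\quad\xi_1(X_1-\bar X_1),\quad\xi_2\bar X_2,\quad\xi_2(X_2-\bar X_2),\quad\ldots
\]
is a martingale difference sequence with sum $\sum_j\xi_jX_j$, and the
multipliers $0,\xi_1,0,\xi_2,\ldots$ are predictable. So \eqref{eq:umd} gives
\begin{equation}\label{eq:umd2}
\E\Big\|\sum_j(X_j-\bar X_j)\Big\|_*\le\Upsilon\,\big(\E\,\Gamma(X_1,\ldots,X_l)\big)^{1/2}.
\end{equation}
For $G\in\X$ and a finite list ${\bf e}$ of vectors, define
\[
W(G;{\bf e}):=\sup\ \E\Big[\Big\|G+\sum_{j=1}^l(X_j-\bar X_j)\Big\|_*
-\frac{\Gamma({\bf e},X_1,\ldots,X_l)}{\alpha}\Big],
\]
where the supremum is over all $l\ge0$ and all such sequences. This function
has the following properties:
\begin{itemize}
\item[(i)] $\|G\|_*-\Gamma({\bf e})/\alpha\le W(G;{\bf e})\le\|G\|_*+\Upsilon^2\alpha/4$;
\item[(ii)] $W(\cdot\,;{\bf e})$ is $1$-Lipschitz with respect to $\|\cdot\|_*$;
\item[(iii)] $\E\,W(G+X-\E X;{\bf e},X)\le W(G;{\bf e})$ for every $X$ with
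finitely many values.
\end{itemize}
The lower bound in (i) is the case $l=0$. The upper bound follows from
\eqref{eq:umd2}, from Jensen's inequality
$\Gamma({\bf e},X_1,\ldots,X_l)\ge\Gamma(X_1,\ldots,X_l)$, and from
$\Upsilon t-t^2/\alpha\le\Upsilon^2\alpha/4$. Property (ii) is clear. For
(iii), follow each value of $X$ by a sequence that nearly attains the
corresponding supremum, padded with zeros to a common length. The combined
sequence is admissible in the definition of $W(G;{\bf e})$.

We claim that for all $G$, $g$ and ${\bf e}$ there is $w\in B$ such that
\begin{equation}\label{eq:onestep}
W(G+g+e;{\bf e},e)+\ip{g+e}{w}\le W(G;{\bf e})\qquad\forall e\in\X .
\end{equation}
Since $B$ is compact, it suffices to satisfy \eqref{eq:onestep} for $e$ in an
arbitrary finite set. By the minimax theorem, it then suffices to show that
\[
\E\,W(G+g+X;{\bf e},X)-\|g+\E X\|_*\le W(G;{\bf e})
\]
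for every random $X$ with values in that set. This follows from (ii) and (iii).

The rule takes for $w_k$ a point satisfying \eqref{eq:onestep} with
$G=G_{k-1}$, $g=g_{k-1}$ and ${\bf e}=(e_1,\ldots,e_{k-1})$. Setting $e=e_k$
and summing over $k$, we get
\[
W(G_N;e_1,\ldots,e_N)+\sum_{k=1}^N\ip{g_k}{w_k}\le W(0;\emptyset).
\]
By (i), this implies \eqref{eq:rule}.
\end{proof}

\begin{corollary}\label{cor:norms}
If (A1)--(A3) hold with $\nu=1$, then the NE-AIPP method attains the bound
\eqref{eq:nu1} with:
\begin{itemize}
\item[(a)] $\beta=29$ for the $\ell_p$ norms with $2\le p\le\infty$;
\item[(b)] $\beta={\cal O}(\max\{p,p/(p-1)\})$ for the $\ell_p$ and
Schatten-$p$ norms with $1<p<\infty$;
\item[(c)] $\beta={\cal O}(1+\log n)$ for the spectral and nuclear norms on
$\R^{m\times n}$ and for the $\ell_1$ norm on $\R^n$.
\end{itemize}
\end{corollary}
\begin{proof}
Statement (a) follows from Theorem~\ref{thm:main} and
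Proposition~\ref{prop:lp}. For $1<q<\infty$, the Schatten-$q$ norm has UMD
constant ${\cal O}(\max\{q,q/(q-1)\})$ in every dimension \cite{Ran}; passing
from the exponent $q$ to the exponent $2$ in \eqref{eq:umd} costs only an
absolute factor \cite[Section 4.2]{HNVW}. Since $\ell_q$ is a subspace of the
Schatten-$q$ space, (b) follows from Proposition~\ref{prop:umd}. Finally, each
dual norm in (c) is within a factor $\exp(1)$ of a Schatten-$q$ or $\ell_q$
norm with $\max\{q,q/(q-1)\}=\max\{2,\log n\}$. Such a change of norm
multiplies $\Upsilon$ by at most the same factor, which proves (c).
\end{proof}

\section{A lower complexity bound}\label{sec:lower}

This section shows that the exponent $7/4$ cannot be lowered in any norm. Fix
$L,H,\Delta>0$. Let ${\cal F}(\X)$ be the class of functions on $\X$ that
satisfy (A1) and (A2) with $\nu=1$, as well as $f(0)-f_*\le\Delta$. Let
$T_\X(\eps)$ be the least $T$ for which some deterministic first-order method
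queries an $\eps$-stationary point within $T$ oracle calls on every
$f\in{\cal F}(\X)$. Let $T_2(\eps)$ be the corresponding number for methods
that must work on Euclidean spaces of all dimensions. We use the following
result of Zhou \cite{Zhou}: there is $c>0$, depending on $(L,H,\Delta)$, such
that
\begin{equation}\label{eq:zhou}
T_2(\eps)\ge c\,\eps^{-7/4}\quad\text{for all sufficiently small }\eps>0 .
\end{equation}

Let $\kappa(\X)$ be the largest $k$ for which there is a linear map
$J:\X\to\R^k$ with
\begin{equation}\label{eq:J}
\tfrac12\|y\|_2\le\|J^*y\|_*\le\|y\|_2\qquad\forall y\in\R^k .
\end{equation}
The next proof adapts the resisting oracle argument of \cite{CDHS20}.

\begin{proposition}\label{prop:lower}
For every normed space $\X$ and every $\eps>0$, we have
$T_\X(\eps)\ge\min\{T_2(2\eps),\kappa(\X)/2\}$.
\end{proposition}
\begin{proof}
Suppose that $T:=T_\X(\eps)\le k/2$, where $k:=\kappa(\X)$. Take a method
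attaining $T$ and a map $J$ as in \eqref{eq:J}. Given a function $F$ in the
Euclidean class on any $\R^n$, we simulate $T$ calls of this method. We
maintain orthonormal vectors $b_1,\ldots,b_j\in\R^n$ and
$a_1,\ldots,a_j\in\R^k$, starting with $j=0$, and write $U:=\sum_ib_ia_i^T$.

When the method asks for $x_t$, we query $F$ at $y_t:=UJx_t$. If
$\nabla F(y_t)$ is not in the span of the $b_i$, we append one vector $b_{j+1}$
so that it is. We then also append a unit vector $a_{j+1}$ orthogonal to
$a_1,\ldots,a_j$ and to $Jx_1,\ldots,Jx_t$. This is possible because
$j+t\le2T-1<k$. We answer with $F(y_t)$ and $J^*U^T\nabla F(y_t)$, using the
updated $U$.

Vectors appended later change neither $UJx_t$ nor $U^T\nabla F(y_t)$. Hence all
answers are those of $f(x):=F(UJx)$ with the final $U$. The upper bound in
\eqref{eq:J} gives $\|UJx\|_2\le\|x\|$, so $f\in{\cal F}(\X)$. Therefore
$\|\nabla f(x_t)\|_*\le\eps$ for some $t\le T$. Since $\nabla F(y_t)$ lies in
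the span of the $b_i$, the lower bound in \eqref{eq:J} gives
\[
\|\nabla F(y_t)\|_2=\|U^T\nabla F(y_t)\|_2\le2\|\nabla f(x_t)\|_*\le2\eps .
\]
Thus $T_2(2\eps)\le T$.
\end{proof}

\begin{theorem}\label{thm:tight}
Fix $L,H,\Delta>0$. Let $\eps$ be sufficiently small and let
$n\ge\eps^{-7/4}$. Then, with constants depending on $(L,H,\Delta)$:
\begin{itemize}
\item[(a)] $T_\X(\eps)=\Theta(\eps^{-7/4})$ for the $\ell_p$ norm on $\R^n$,
uniformly in $p\in[2,\infty]$ and in $n$;
\item[(b)] $T_\X(\eps)=\Theta(\eps^{-7/4})$ for the Schatten-$p$ norm on
$\R^{n\times n}$ with fixed $p\in(1,\infty)$, uniformly in $n$;
\item[(c)] $T_\X(\eps)$ is $\Omega(\eps^{-7/4})$ and
${\cal O}(\eps^{-7/4}\log n)$ for the spectral and nuclear norms on
$\R^{n\times n}$.
\end{itemize}
Moreover, $T_\X(\eps)=\Omega(\eps^{-7/4})$ for every normed space with
$\log\dim\X\ge\eps^{-7/4}$.
\end{theorem}
\begin{proof}
The upper bounds are Corollary~\ref{cor:norms} with $\Delta_0=\Delta$. The
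lower bounds follow from \eqref{eq:zhou} and Proposition~\ref{prop:lower} once
we know that $\kappa(\X)=\Omega(\eps^{-7/4})$. For a Schatten norm, the map $J$
that extracts the first column satisfies \eqref{eq:J}, so $\kappa(\X)\ge n$.
For the other cases we use two facts from \cite{FLM}, which hold with an
absolute constant $c_0>0$. The space $\ell_q^n$ with $1\le q\le2$ has a
subspace of dimension at least $c_0n$ that is $2$-isomorphic to a Euclidean
space. Every normed space of dimension $D$ has such a subspace of dimension at
least $c_0\log D$. Applying these facts to the dual norm gives the required
maps $J^*$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:tight} determines the deterministic complexity for the
$\ell_p$ norms with $2\le p\le\infty$ and the Schatten-$p$ norms with
$1<p<\infty$. It does not conflict with the convex lower bounds of \cite{GN},
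which place no restriction on the variation of the Hessian. For the spectral
norm, our upper and lower bounds differ by a factor $\log n$, and we do not
know which of them is sharp.

All our bounds count oracle calls. The rule of Proposition~\ref{prop:lp} costs
${\cal O}(n)$ arithmetic operations per step. The rule of
Proposition~\ref{prop:spec} is explicit, but it solves matrix subproblems and
loses a further factor $\sqrt{\log n}$ on square matrices. The rule of
Proposition~\ref{prop:umd} is not an efficient procedure. We have not tested
the method numerically.

Two further questions remain. The first is whether a dependence on the norm
like that in Proposition~\ref{prop:umd} is necessary in general. The second is
whether the Euclidean exponent $5/3$ for Lipschitz third derivatives
\cite{CDHS17} extends to these norms. The averaging argument in
Lemma~\ref{lem:branches}(a) is too coarse to give it.

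\appendix
\section{Appendix}

The three subsections below prove Lemmas~\ref{lem:taylor}, \ref{lem:scalar}
and \ref{lem:matrix}, in this order.

\subsection{Taylor estimates}\label{app:taylor}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
By (A2), $\|[\nabla^2f(z)-A]v\|_*\le\omega\|v\|$ whenever $\|z-x_0\|\le r$.

(a) Integrate this bound along the segment from $x$ to $x+v$.

(b) Let $\phi(t):=f(x+tv)$. Integration by parts and
$\int_0^1(\frac12-t)\,dt=0$ give
\[
\phi(1)-\phi(0)-\frac{\phi'(0)+\phi'(1)}{2}
=\int_0^1\Big(\frac12-t\Big)\big[\phi''(t)-\ip{Av}{v}\big]\,dt\le\frac{\omega\|v\|^2}{4}.
\]

(c) Taylor's formula gives
$f(x_0\pm u)\le f(x_0)\pm\ip{\nabla f(x_0)}{u}+\frac12\ip{Au}{u}+\frac12\omega\|u\|^2$.
Average the two inequalities.
\end{proof}

\subsection{A scalar inequality}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We may assume $e\ne0$. Define
\[
R:=(S+2Fe+2e^2)^{q/2}-S^{q/2}-qFS^{q/2-1}e,\qquad
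D:=(V+e^2)^{q/2}-V^{q/2}.
\]
We must show that $R\le20D$. Concavity of $t\mapsto t^{q/2}$ gives
$D\ge\frac q2(V+e^2)^{q/2-1}e^2$.

Suppose first that $S\ge e^2$. Then $S\ge(V+e^2)/2$, and concavity gives
\[
R\le qS^{q/2-1}e^2\le\sqrt2\,q\,(V+e^2)^{q/2-1}e^2\le2\sqrt2\,D .
\]
Suppose now that $S<e^2$. Then $S+2Fe+2e^2\le5e^2$ and
$|F|S^{q/2-1}\le|e|^{q-1}$, so $R\le7|e|^q$. Also $V+e^2\le2e^2$, so
$D\ge|e|^q/(2\sqrt2)$. Hence $R\le14\sqrt2\,D\le20D$.
\end{proof}

\subsection{Growth of the matrix updates}\label{app:matrix}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Let $C_k:=P_{k+1}-P_k$ and, for $t>0$, let $R_k=R_k(t):=(P_k+tI)^{-1}$. Since
$0\preceq C_k\preceq P_k/2$, the matrix $Y_k:=R_k^{1/2}C_kR_k^{1/2}$ satisfies
$0\preceq Y_k\preceq I/2$. Hence
\[
R_k-R_{k+1}=R_k^{1/2}Y_k(I+Y_k)^{-1}R_k^{1/2}\succeq\tfrac23R_kC_kR_k .
\]
Summing over $k$ gives
\begin{equation}\label{eq:resolvent}
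\sum_{k=1}^NR_kC_kR_k\preceq\frac32\Big(\frac1{a+t}-\frac1{b+t}\Big)I
\preceq\frac32\min\Big\{\frac1a,\frac1t,\frac b{t^2}\Big\}I .
\end{equation}
Let $z$ be a Euclidean unit vector. We have
$z^TD_kz=\|C_k^{1/2}P_k^{-1/2}z\|_2^2$ and
$P_k^{-1/2}=\frac1\pi\int_0^\infty t^{-1/2}R_k(t)\,dt$. Minkowski's integral
inequality and \eqref{eq:resolvent} yield
\begin{align*}
\Big(\sum_{k=1}^Nz^TD_kz\Big)^{1/2}
&\le\frac1\pi\int_0^\infty t^{-1/2}\Big(\sum_{k=1}^N\|C_k^{1/2}R_k(t)z\|_2^2\Big)^{1/2}dt\\
&\le\frac{\sqrt{3/2}}{\pi}\left[\int_0^a\frac{dt}{\sqrt{at}}+\int_a^b\frac{dt}{t}
+\int_b^\infty\frac{\sqrt b\,dt}{t^{3/2}}\right]
=\frac{\sqrt{3/2}}{\pi}\Big[4+\log\frac ba\Big].
\end{align*}
The lemma follows because $3/(2\pi^2)<1/6$.
\end{proof}

\end{document}
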